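\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[colorlinks, linkcolor=blue, citecolor=magenta]{hyperref}
\usepackage[top=1in, bottom=1.3in, inner=1.1in, outer=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Multivariate Energies and Convex Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bilyk, Ferizovi\'c, Glazyrin, Matzke, Park, and Vlasiuk proved that the uniform
measure on the sphere minimizes every energy whose kernel is rotationally
invariant and conditionally $n$-positive definite. We give a proof of this
theorem in a few lines, using only Fubini's theorem and the invariance of the
uniform measure: the mixed energies of two probability measures form a convex
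sequence, and when the first measure is uniform, this sequence starts with two
equal terms. The same argument identifies all minimizers with those of a
two-input energy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A basic question about a system of interacting particles is whether minimizing
its energy spreads the particles out uniformly. For pairwise interactions on the
sphere $\mathbb S^{d-1}$, given by a continuous function of the inner product,
the answer goes back to Schoenberg \cite{S}: the normalized surface measure
$\sigma$ has the least energy exactly when the kernel is conditionally positive
definite, see \cite{BDM,BHS}. Other problems, among them Menger curvature
\cite{MMV}, three-point bounds \cite{BV,CW}, and volumes of random simplices
\cite{BFGMPV2}, involve interactions of $n\ge 3$ points and lead to the energies
\begin{equation}\label{e.energy}
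I_K(\mu)=\int_\Omega\dots\int_\Omega K(x_1,\dots,x_n)\,d\mu(x_1)\dots d\mu(x_n).
\end{equation}

The general theory of these energies was founded by Bilyk, Ferizovi\'c, Glazyrin,
Matzke, Park, and Vlasiuk \cite{BFGMPV}. They call a kernel \emph{conditionally
$n$-positive definite} if it is conditionally positive definite in two of its
variables for all values of the others. Their main result on the sphere
\cite[Theorem 5.1]{BFGMPV} says that $\sigma$ minimizes $I_K$ for every such
kernel which is continuous, symmetric, and rotationally invariant. They derive it
in two ways:
\begin{enumerate}[(i)]
\item The first derivation integrates out $n-2$ variables, applies the two-input
theory, and returns to $n$ inputs by \cite[Theorem 4.8]{BFGMPV}, which uses
necessary and sufficient conditions on the potential of a minimizer.
\item The second, which is the shortest earlier proof known to us, combines the
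sufficient condition \cite[Theorem 4.4]{BFGMPV} with the fact that the potential
of $\sigma$ is constant.
\end{enumerate}
In both cases the work is done by a mean inequality for the mixed energy of $n$
measures \cite[Lemma 3.2]{BFGMPV}. That inequality is proved by induction on $n$:
one shows that potentials inherit the hypothesis on $K$, applies the inductive
assumption three times, and solves for a mixed energy that appears on both sides
of the resulting estimate. Later papers of the same authors contain direct
arguments in special cases, namely $n$-positive definite kernels with
$I_K(\sigma)=0$ \cite[Section 2]{BFGMPV2} and the kernel
$\langle x,y\rangle\langle y,z\rangle\langle z,x\rangle$ \cite[Section 4]{BFGMPV3}.

Here we prove the full theorem without the mean inequality, without induction on
the number of inputs, and without any results from the two-input theory. Given a
probability measure $\nu$, replace $\sigma$ by $\nu$ in \eqref{e.energy} one
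variable at a time, and let $a_k$ be the value after $k$ replacements. Rotational
invariance says that the first replacement changes nothing. Conditional
$n$-positive definiteness says that each replacement adds at least as much as the
previous one. Hence
\[
I_K(\sigma)=a_0=a_1\le a_2\le\dots\le a_n=I_K(\nu).
\]

The ingredients of this argument are not new, and our contribution is the way
they are combined. The constancy of the potential of $\sigma$ is taken from
\cite{BFGMPV}. For $n=2$ the argument reduces to the familiar identity
$I_K(\nu)-I_K(\sigma)=I_K(\nu-\sigma)$, see \cite{BDM,BMV}, and the relation of
this kind of positivity to convexity is discussed in \cite{P,BMV}. Chaining
three-term inequalities between mixed quantities is a classical device in convex
geometry, where it leads from the Alexandrov--Fenchel inequalities to Minkowski's
first inequality \cite[Chapter 7]{Sch}.

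The paper is arranged as follows. Section \ref{sec:back} fixes the notation, and
Section \ref{sec:fp} contains our only lemma. Section \ref{sec:min} gives a short
proof of the passage from fewer inputs to more inputs on general compact spaces
\cite[Theorem 4.8]{BFGMPV}. The theorem on the sphere is proved in Section
\ref{sec:sph} as Theorem \ref{thm:sphere}, directly from Lemma \ref{lem:convex}
and independently of Section \ref{sec:min}. There we also describe the case of
equality. None of the proofs relies on a cited result. Statements of
\cite{BFGMPV} are numbered as in the arXiv version of April 2021.

\section{Background and definitions}\label{sec:back}

Throughout, $\Omega$ is a compact metric space, $n\ge2$, and
$K:\Omega^n\to\mathbb R$ is continuous and symmetric, i.e.\ unchanged by
permutations of its variables. We follow the notation of \cite{BFGMPV} and write
$\mathbb P(\Omega)$ for the set of Borel probability measures on $\Omega$. The
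\emph{mixed energy} of finite signed Borel measures $\mu_1,\dots,\mu_n$ is
\[
I_K(\mu_1,\dots,\mu_n)=\int_\Omega\dots\int_\Omega K(x_1,\dots,x_n)\,
d\mu_1(x_1)\dots d\mu_n(x_n).
\]
It is linear in each argument and, by Fubini's theorem, symmetric. An argument
repeated $k$ times is written as $\mu^k$, so that $I_K(\mu)=I_K(\mu^n)$.
Integrating only $k<n$ variables against $\mu$ gives the \emph{potential}
\[
U_K^{\mu^k}(x_{k+1},\dots,x_n)=\int_\Omega\dots\int_\Omega K(x_1,\dots,x_n)\,
d\mu(x_1)\dots d\mu(x_k),
\]
which is $K$ itself if $k=0$. For $z=(z_1,\dots,z_{n-2})\in\Omega^{n-2}$ we put
$K_z(x,y)=K(z_1,\dots,z_{n-2},x,y)$. When $n=2$, the set $\Omega^{n-2}$ is a
single point and $K_z=K$.

\begin{definition}\label{def:pd}
The kernel $K$ is conditionally $n$-positive definite if $I_{K_z}(\eta)\ge0$ for
every $z\in\Omega^{n-2}$ and every finite signed Borel measure $\eta$ with
$\eta(\Omega)=0$.
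\end{definition}

A kernel on $\mathbb S^{d-1}$ is \emph{rotationally invariant} if it depends only
on the inner products $\langle x_i,x_j\rangle$. Such a kernel satisfies
$K(Vx_1,\dots,Vx_n)=K(x_1,\dots,x_n)$ for all $V\in O(d)$.

\section{First principles}\label{sec:fp}

To two measures $\mu,\nu\in\mathbb P(\Omega)$ we attach the numbers
\begin{equation}\label{e.ak}
a_k=I_K(\mu^{n-k},\nu^k),\qquad 0\le k\le n,
\end{equation}
which lead from $a_0=I_K(\mu)$ to $a_n=I_K(\nu)$.

\begin{lemma}\label{lem:convex}
If $K$ is conditionally $n$-positive definite, then
\[
a_1-a_0\le a_2-a_1\le\dots\le a_n-a_{n-1}.
\]
\end{lemma}

\begin{proof}
Let $0\le k\le n-2$. Multilinearity, symmetry, and Fubini's theorem give
\begin{equation}\label{e.second}
\begin{aligned}
a_{k+2}-2a_{k+1}+a_k&=I_K(\mu^{n-2-k},\nu^k,\nu-\mu,\nu-\mu)\\
&=\int_{\Omega^{n-2}}I_{K_z}(\nu-\mu)\;
d\big(\mu^{\otimes(n-2-k)}\otimes\nu^{\otimes k}\big)(z).
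\end{aligned}
\end{equation}
The integrand is nonnegative, because $\nu-\mu$ has total mass zero.
\end{proof}

\section{Minimizers of the energy functional}\label{sec:min}

On a general space, the sequence \eqref{e.ak} accounts for Theorem 4.8 of
\cite{BFGMPV} and for the local-to-global principle \cite[Lemma 4.6]{BFGMPV}.
These are the cases $k\ge1$ and $k=0$ of the next statement. As in that paper,
$\mu$ is called a \emph{local minimizer} of an energy $I$ if, for each
$\nu\in\mathbb P(\Omega)$, one has $I((1-t)\mu+t\nu)\ge I(\mu)$ for all
sufficiently small $t>0$.

\begin{theorem}\label{thm:low}
Let $0\le k\le n-2$, and let $\mu\in\mathbb P(\Omega)$ be a local minimizer of
the $(n-k)$-input energy with the kernel $U=U_K^{\mu^k}$. Suppose that for each
$\nu\in\mathbb P(\Omega)$ there is an $\alpha\in(0,1)$ with
\begin{equation}\label{e.alpha}
I_K(\mu^{n-1},\nu)\le\alpha I_K(\nu)+(1-\alpha)I_K(\mu).
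\end{equation}
Then $\mu$ minimizes $I_K$ over $\mathbb P(\Omega)$. If $K$ is conditionally
$n$-positive definite, then \eqref{e.alpha} holds with $\alpha=1/n$.
\end{theorem}

\begin{proof}
Fix $\nu\in\mathbb P(\Omega)$. By multilinearity and symmetry,
\[
I_U\big(\mu+t(\nu-\mu)\big)=a_0+(n-k)(a_1-a_0)\,t+O(t^2),
\]
so local minimality gives $a_1\ge a_0$. Condition \eqref{e.alpha} reads
$a_1-a_0\le\alpha(a_n-a_0)$, whence $a_n\ge a_0$. For the last claim, note that
by Lemma \ref{lem:convex} the number $a_1-a_0$ is the smallest of $n$ increments
whose sum is $a_n-a_0$.
\end{proof}

\section{Multi-input energy on the sphere}\label{sec:sph}

We come to the main theorem, \cite[Theorem 5.1]{BFGMPV}.

\begin{theorem}\label{thm:sphere}
Let $K:(\mathbb S^{d-1})^n\to\mathbb R$ be a continuous, symmetric, rotationally
invariant, and conditionally $n$-positive definite kernel. Then
$I_K(\nu)\ge I_K(\sigma)$ for all $\nu\in\mathbb P(\mathbb S^{d-1})$.
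\end{theorem}

\begin{proof}
Take $\mu=\sigma$ in \eqref{e.ak}. Since $K$ and $\sigma$ are invariant under
$O(d)$, so is the function $U_K^{\sigma^{n-1}}(x)$, which is therefore constant
on the sphere. Its integrals against $\sigma$ and $\nu$ are $a_0$ and $a_1$, so
$a_1-a_0=0$. By Lemma \ref{lem:convex}, all the increments $a_{k+1}-a_k$ are then
nonnegative, and $I_K(\nu)=a_n\ge a_0=I_K(\sigma)$.
\end{proof}

The proof applies word for word to any compact metric space on which a group acts
transitively by homeomorphisms preserving $K$ and a probability measure $\sigma$.
It also yields a quantitative bound and the case of equality.

\begin{corollary}\label{cor:equal}
Let $K$ be as in Theorem \ref{thm:sphere}, and let $G=U_K^{\sigma^{n-2}}$. Then,
for all $\nu\in\mathbb P(\mathbb S^{d-1})$,
\begin{equation}\label{e.gap}
I_K(\nu)-I_K(\sigma)\ge(n-1)\big(I_G(\nu)-I_G(\sigma)\big)\ge0,
\end{equation}
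and the energies $I_K$ and $I_G$ have the same minimizers.
\end{corollary}

\begin{proof}
We have $I_G(\nu)-I_G(\sigma)=a_2-a_0=a_2-a_1\ge0$, and each of the last $n-1$
increments is at least $a_2-a_1$. This proves \eqref{e.gap}, which shows that
every minimizer of $I_K$ minimizes $I_G$. Conversely, if $\nu$ minimizes $I_G$,
then $a_0=a_1=a_2$. By \eqref{e.second} with $k=0$, the continuous nonnegative
function $z\mapsto I_{K_z}(\nu-\sigma)$ has zero integral against
$\sigma^{\otimes(n-2)}$. This measure has full support, so the function vanishes
identically. Thus all the differences \eqref{e.second} are zero, and $a_n=a_0$.
\end{proof}

We close by observing that the first inequality of Lemma \ref{lem:convex}, which
expresses conditional positive definiteness of $G$, would not suffice for Theorem
\ref{thm:sphere}. Let $d\ge3$, $B_x=xx^T-\frac1d\,\mathrm{Id}$, and
\[
K(x,y,z)=-\operatorname{Tr}(B_xB_yB_z).
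\]
This kernel is rotationally invariant, and it is symmetric because the matrices
$B_x$ are. Since $\int B_x\,d\sigma(x)=0$, we have $G\equiv0$ and
$I_K(\sigma)=0$. However, a point mass has the energy
\[
I_K(\delta_x)=-\Big(1-\frac1d\Big)^3+\frac{d-1}{d^3}=-\frac{(d-1)(d-2)}{d^2}<0.
\]
In particular, the conjecture in \cite[Section 5]{BFGMPV} that $\sigma$ minimizes
$I_K$ whenever $G$ is conditionally positive definite needs an additional
hypothesis.

\end{document}
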